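\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\vphi{\varphi}
\def\R{\mathbb{R}}
\def\K{\mathbb{K}}
\def\D{\mathcal{D}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title[The obstacle limit of a logistic equation]{A short proof of the obstacle
limit in a degenerate parabolic logistic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the two main theorems of Rodrigues and
Tavares on the Dirichlet problem for
$$
\partial_t u-\Delta u=au-b(x)u^p .
$$
The convergence to a parabolic obstacle problem as $p\to+\infty$ is reduced to
two inequalities in one real variable. The long time behavior of the limit is
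deduced from a test function of Picone type, which shows that the energy of
every positive trajectory tends to its infimum and also gives the uniqueness of
the positive steady state. No regularity of the domain or of the zero set of $b$
is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain, $a>0$ and $p>1$. We consider the
nonnegative solution $u_p$ of the logistic problem
\begin{equation}\label{eq:parabolic}
\left\{\begin{array}{rcll}
\partial_t u-\Delta u&=&au-b(x)u^p&\text{ in }\Omega\times(0,+\infty),\\
u&=&0&\text{ on }\partial\Omega\times(0,+\infty),\\
u(0)&=&u_0&\text{ in }\Omega,
\end{array}\right.
\end{equation}
where the crowding coefficient $b\geq0$ may vanish on a part
$\Omega_0:=\{b=0\}$ of the habitat. For large $p$, the last term of the equation
pushes the solution into the closed convex set
$$
\K_0:=\{v\in H^1_0(\Omega):\ v\leq1\text{ a.e. in }\Omega\setminus\Omega_0\}.
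$$
We write $Q_T:=\Omega\times(0,T)$, denote by $(\cdot,\cdot)$ the scalar product
of $L^2(\Omega)$, and set
$$
B(u,v):=(\nabla u,\nabla v)-a(u,v),\qquad E(v):=B(v,v).
$$

The steady states of \eqref{eq:parabolic} were studied first, by Dancer, Du and
Ma \cite{DDM} and by Dancer and Du \cite{DD1,DD2}. For continuous $b$ and smooth
$\Omega_0\Subset\Omega$, and for $a$ between the first Dirichlet eigenvalues
$\lambda_1(\Omega)$ and $\lambda_1(\Omega_0)$, the positive steady states
converge as $p\to+\infty$ to a solution of
\begin{equation}\label{eq:elliptic}
w\in\K_0:\qquad B(w,v-w)\geq0\quad\forall v\in\K_0 .
\end{equation}
That \eqref{eq:elliptic} has only one nontrivial nonnegative solution is proved
in \cite{DD2} by means of the regularity theory of variational inequalities and
of harmonic functions.

Rodrigues and Tavares \cite{RT} identified the limit of $u_p$ as the solution of
\begin{equation}\label{eq:limit}
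u(t)\in\K_0:\qquad
(\partial_tu(t),v-u(t))+B(u(t),v-u(t))\geq0\quad\forall v\in\K_0,
\end{equation}
and determined its behavior as $t\to+\infty$. Here a \emph{solution} of
\eqref{eq:limit} is a function which belongs to
$L^\infty(0,T;H^1_0(\Omega))\cap H^1(0,T;L^2(\Omega))$ for every $T>0$ and
satisfies \eqref{eq:limit} for a.e.\ $t>0$. Klimsiak \cite{K1,K2} later treated
the fractional Laplacian on Lipschitz domains, by probabilistic methods which
also yield uniform convergence and, as he points out, extend to the Laplacian.

Our aim is to prove Theorems 1.1 and 1.2 of \cite{RT} in a simpler way. We
assume only that
\begin{itemize}
\item[(b)] $b\in L^\infty(\Omega)$ and $b\geq0$;
\item[(H)] $u_0\in H^1_0(\Omega)\cap L^\infty(\Omega)$, $u_0\geq0$ in $\Omega$,
and $u_0\leq1$ a.e.\ in $\Omega\setminus\Omega_0$.
\end{itemize}
Since $\Omega_0$ is now merely measurable, we define, with
$\inf\emptyset=+\infty$,
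$$
\lambda_1(\Omega_0):=\inf\{\|\nabla z\|_2^2:\ z\in H^1_0(\Omega),\ \|z\|_2=1,\
z=0\text{ a.e. in }\Omega\setminus\Omega_0\}\geq\lambda_1(\Omega).
$$
This contains the setting of \cite{RT}. There the solutions are positive,
$\Omega$ is smooth, and $b$ vanishes on a smooth open set and is locally bounded
away from zero outside its closure. That open set agrees with $\Omega_0$ up to a
null set, and $\lambda_1(\Omega_0)$ is its usual first eigenvalue by
\cite[Proposition 9.18]{B2}.

\begin{thm}\label{thm:p}
Assume (b) and (H). Then \eqref{eq:limit} has a unique solution $u$ with
$u(0)=u_0$. For every $T>0$, as $p\to+\infty$,
\[
\begin{split}
&u_p\to u\qquad\text{strongly in }L^2(0,T;H^1_0(\Omega))\text{ and in }
C([0,T];L^2(\Omega)),\\
&\partial_tu_p\rightharpoonup\partial_tu\qquad\text{weakly in }L^2(Q_T).
\end{split}
\]
\end{thm}

The second result describes the limit for large times.

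\begin{thm}\label{thm:t}
Assume (b), (H) and $u_0\not\equiv0$, and let $u$ be as in Theorem~\ref{thm:p}.
\begin{itemize}
\item[(i)] If $\lambda_1(\Omega)<a<\lambda_1(\Omega_0)$, then
\eqref{eq:elliptic} has exactly one nontrivial nonnegative solution $w$. It
satisfies $\|w\|_{L^\infty(\Omega\setminus\Omega_0)}=1$, and $u(t)\to w$
strongly in $H^1_0(\Omega)$ as $t\to+\infty$.
\item[(ii)] If $a<\lambda_1(\Omega)$, then $u(t)\to0$ strongly in
$H^1_0(\Omega)$.
\item[(iii)] If $a\geq\lambda_1(\Omega_0)$, then $\|u(t)\|_2\to+\infty$, and so
$\|u(t)\|_\infty\to+\infty$ and $\|u(t)\|_{H^1_0(\Omega)}\to+\infty$, except
when $b\equiv0$ and $a=\lambda_1(\Omega)$.
\end{itemize}
\end{thm}

The statement departs from \cite[Theorem 1.2]{RT} at two points, and both
changes are necessary. The equality $\|w\|_\infty=1$ printed there holds on
$\Omega\setminus\Omega_0$, but can fail on $\Omega$ (Remark~\ref{rem:example}).
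In the case excluded from (iii), a first eigenfunction is a bounded solution.

The proof of Theorem~\ref{thm:p} keeps the compactness scheme of \cite{RT}, which
goes back to Boccardo and Murat \cite{BM} and to Dall'Aglio and Orsina \cite{DO}.
In \cite{RT} the power is handled by three separate arguments: a level set
estimate for the constraint, a splitting of the domain for the strong
convergence, and a double limit with test functions $\theta v$,
$\theta\uparrow1$, for the inequality. We replace all three by the scalar
inequalities \eqref{eq:scalar}. They show that the power dominates the usual
quadratic penalty, and that $u_p$ already satisfies the inequality in
\eqref{eq:limit} up to an error $\|b\|_1/p$.

The gain is larger for Theorem~\ref{thm:t}. Its proof in \cite{RT} uses
$W^{2,1}_q$ estimates and $C^1$ convergence up to the boundary in the case
$\inf b>0$, Hopf's lemma, barriers independent of $p$, the decay of
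$\partial_tu$, and the uniqueness and nonexistence theorems of Dancer and Du. We
use none of these. We observe instead that $z^2/u-u$ is an admissible direction
in \eqref{eq:limit} for every bounded, compactly supported $z\geq 0$ in $\K_0$.
It follows that, whatever the value of $a$, the energy $E(u(t))$ tends to the
infimum of $E$ over the nonnegative functions of $\K_0$. The three cases are then
read off from this minimization problem, and the same computation gives the
uniqueness theorem of \cite{DD2}.

Theorem~\ref{thm:p} is proved in Section~\ref{sec:p} and Theorem~\ref{thm:t} in
Section~\ref{sec:t}. The refinements for $\inf b>0$ in
\cite[Theorems 1.3 and 1.4]{RT} are neither used nor reproved.

We close with the origin of the other ideas. Theorem~\ref{thm:p} can also be
approached through Mosco convergence of the energies and the abstract stability
theory of gradient flows \cite{At,Ak}. Estimate \eqref{eq:almost} corresponds to
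the use of constant recovery sequences there, and lets us do without that theory.
The test function $z^2/u$ comes from Picone's identity, and its use for
uniqueness in sublinear elliptic equations is due to Brezis and Oswald \cite{BO}.
The functional in the proof of Lemma~\ref{lemma:key} is a variant of Volterra's
logarithmic Lyapunov function. Ni, Shi and Wang \cite{NSW} used such a
functional, built on a known nonconstant steady state, for diffusive logistic and
competition equations. What we add is that this test is compatible with the
obstacle, and that $z$ need not be a steady state.

\section{The limit as $p\to+\infty$: Proof of Theorem \ref{thm:p}}\label{sec:p}

We first recall the standard theory for fixed $p$. The functions $0$ and
$e^{at}\|u_0\|_\infty$ are a subsolution and a supersolution of
\eqref{eq:parabolic}, so that the solution $u_p$ exists for all times and
\begin{equation}\label{eq:bound}
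0\leq u_p(t)\leq e^{at}\|u_0\|_\infty .
\end{equation}
Moreover, any solution $y$ of the Dirichlet heat equation with right-hand side in
$L^2(Q_T)$ and $y(0)\in H^1_0(\Omega)$ belongs to
$H^1(0,T;L^2(\Omega))\cap C([0,T];H^1_0(\Omega))$, and $\|\nabla y(t)\|_2^2$ is
absolutely continuous with derivative $-2(\Delta y,\partial_ty)$
\cite[Lemme 3.3 and Th\'eor\`eme 3.6]{B1}. This applies to $u_p$ and justifies
the computations below.

\begin{lemma}\label{lemma:estimates}
For every $t\geq0$,
\begin{equation}\label{eq:energy}
2\int_0^t\|\partial_tu_p\|_2^2\,d\tau+E(u_p(t))
+p\int_\Omega b\,[(u_p(t)-1)^+]^2\,dx\leq E(u_0)+\frac{2\|b\|_1}{p}.
\end{equation}
For a.e.\ $t>0$ and every $v\in\K_0$,
\begin{equation}\label{eq:almost}
(\partial_tu_p,v-u_p)+B(u_p,v-u_p)\geq-\frac{\|b\|_1}{p}.
\end{equation}
\end{lemma}

\begin{proof}
For $s\geq0$ we have
\begin{equation}\label{eq:scalar}
p\,[(s-1)^+]^2\leq\frac{2s^{p+1}}{p+1},\qquad s^p(1-s)\leq\frac1p .
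\end{equation}
The first inequality is trivial for $s\leq1$, and follows for $s>1$ from Taylor's
formula at $1$. The second is trivial for $s\geq1$, and for $s<1$ its left-hand
side is at most $\int_s^1r^p\,dr$.

Multiplication of \eqref{eq:parabolic} by $2\partial_tu_p$ gives
$$
2\|\partial_tu_p\|_2^2
+\frac{d}{dt}\Big(E(u_p)+\frac2{p+1}\int_\Omega b\,u_p^{p+1}\,dx\Big)=0 .
$$
Integrating, and using $bu_0^{p+1}\leq b$ and the first inequality in
\eqref{eq:scalar}, we get \eqref{eq:energy}. By the equation, the left-hand side
of \eqref{eq:almost} equals $-\int_\Omega bu_p^p(v-u_p)\,dx$. As $v\leq1$ where
$b>0$, the second inequality in \eqref{eq:scalar} gives
$bu_p^p(v-u_p)\leq b/p$, and \eqref{eq:almost} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
1. By \eqref{eq:bound} and \eqref{eq:energy}, the family $\{u_p\}$ is bounded in
$L^\infty(0,T;H^1_0(\Omega))\cap H^1(0,T;L^2(\Omega))$. By the theorems of
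Rellich and Ascoli, every sequence $p\to+\infty$ has a subsequence along which,
for all $T>0$, $u_p$ converges to some $u$ in this space, strongly in
$C([0,T];L^2(\Omega))$ and weakly in $L^2(0,T;H^1_0(\Omega))$ and in
$H^1(0,T;L^2(\Omega))$. In particular $u(0)=u_0$, and
$u_p(t)\rightharpoonup u(t)$ in $H^1_0(\Omega)$ for each $t$. Dividing
\eqref{eq:energy} by $p$, we find $\int_\Omega b[(u(t)-1)^+]^2\,dx=0$. Thus
\eqref{eq:bound} and \eqref{eq:energy} give, for every $t\geq0$,
\begin{equation}\label{eq:inherit}
u(t)\in\K_0,\qquad 0\leq u(t)\leq e^{at}\|u_0\|_\infty,\qquad
E(u(t))\leq E(u_0).
\end{equation}

2. We may therefore take $v=u(t)$ in \eqref{eq:almost}, which becomes
$$
\|\nabla(u_p-u)\|_2^2\leq(\partial_tu_p-au_p,u-u_p)
+(\nabla u,\nabla(u-u_p))+\frac{\|b\|_1}p .
$$
The integral of the right-hand side over $(0,T)$ tends to zero by Step 1. Hence
$u_p\to u$ strongly in $L^2(0,T;H^1_0(\Omega))$. Now fix $v\in\K_0$, integrate
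\eqref{eq:almost} over an arbitrary bounded time interval, and let
$p\to+\infty$. This shows that the inequality in \eqref{eq:limit} holds for this
$v$ and a.e.\ $t$. Letting $v$ run through a countable dense subset of $\K_0$, we
conclude that $u$ solves \eqref{eq:limit}.

3. If $u_1$ and $u_2$ solve \eqref{eq:limit}, we test each inequality with the
other solution and add, to obtain
$$
\frac12\frac d{dt}\|u_1-u_2\|_2^2\leq-E(u_1-u_2)\leq a\|u_1-u_2\|_2^2 .
$$
Gronwall's lemma gives uniqueness, and hence the convergence of the whole family.
\end{proof}

\section{The limit as $t\to+\infty$: Proof of Theorem \ref{thm:t}}\label{sec:t}

Let
$$
\K_0^+:=\{v\in\K_0:\ v\geq0\},\qquad m:=\inf_{\K_0^+}E\in[-\infty,0],
$$
and let $\D$ be the set of bounded functions in $\K_0^+$ with compact support in
$\Omega$. This set is dense in $\K_0^+$. Indeed, if $z\in\K_0^+$ and
$\zeta_n\in C_c^\infty(\Omega)$ tends to $z$ in $H^1_0(\Omega)$, then
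$\min\{z,\zeta_n^+\}\in\D$ also tends to $z$ in $H^1_0(\Omega)$.

\subsection{Convergence of the energy}

In the next two lemmas, $u$ is any nonnegative solution of \eqref{eq:limit} with
$0\not\equiv u(0)\in\K_0^+$. We begin by checking that we can divide by $u$.

\begin{lemma}\label{lemma:positive}
For every compact set $S\subset\Omega$ and every $T>1$ there is $\delta>0$ such
that $u(t)\geq\delta$ a.e.\ in $S$ for all $t\in[1,T]$.
\end{lemma}

\begin{proof}
Let $h$ solve the Dirichlet problem for $\partial_th=\Delta h$ with
$h(0)=\min\{u(0),1\}$. By the weak and strong maximum principles, $h\leq1$, and
$h$ is positive and continuous in $\Omega\times(0,+\infty)$. Put $g:=(h-u)^+$.
Then $v=u+g=\max\{u,h\}$ belongs to $\K_0$, and \eqref{eq:limit} gives
$$
(\partial_tu,g)+(\nabla u,\nabla g)\geq a(u,g)\geq0
=(\partial_th,g)+(\nabla h,\nabla g).
$$
Hence $\frac d{dt}\|g\|_2^2\leq0$. Since $g(0)=0$, we get $u\geq h$.
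\end{proof}

The following estimate is the main step.

\begin{lemma}\label{lemma:key}
For every $z\in\D$ there is a constant $C$ such that, for all $T>1$,
\begin{equation}\label{eq:key}
\int_1^T\Big(E(u(t))-E(z)+\Big\|\nabla z-\frac z{u(t)}\nabla u(t)\Big\|_2^2\Big)dt
\leq C .
\end{equation}
\end{lemma}

\begin{proof}
Take $\delta$ from Lemma~\ref{lemma:positive}, with $S$ the support of $z$. For
$t\in[1,T]$, the function $z^2/u=z^2/\max\{u,\delta\}$ is a product of bounded
$H^1$ functions and has compact support, so it lies in $H^1_0(\Omega)$. We claim
that
$$
v:=u+\frac\delta2\Big(\frac{z^2}u-u\Big)\in\K_0 .
$$
Outside $S$ we have $v\leq u$. In $S\setminus\Omega_0$ we have $0\leq z\leq1$ and
$\delta\leq u\leq1$, whence
$$
v-u\leq\frac\delta2\,\frac{1+u}u\,(1-u)\leq1-u .
$$
This proves the claim. With this $v$, \eqref{eq:limit} reads
$$
E(u)-B(u,z^2/u)\leq(\partial_tu,z^2/u-u)=-H'(t),
$$
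where
$$
H(t):=\int_\Omega\Big(\frac{u(t)^2}2-z^2\log u(t)\Big)dx .
$$
The function $H$ is finite and absolutely continuous on $[1,T]$, because
$u\in H^1(0,T;L^2(\Omega))$ and $u\geq\delta$ in $S$. Expanding
$\nabla(z^2/u)$ gives Picone's identity
$$
B(u,z^2/u)=E(z)-\Big\|\nabla z-\frac zu\nabla u\Big\|_2^2 .
$$
So the left-hand side of \eqref{eq:key} is at most $H(1)-H(T)$. Finally,
$\log u\leq u$ implies $H(T)\geq-\frac12\|z\|_4^4$, and we can take
$C=H(1)+\frac12\|z\|_4^4$, which does not depend on $T$.
\end{proof}

We apply this estimate first to a trajectory and then to a steady state.

\begin{prop}\label{prop:energy}
\begin{itemize}
\item[(i)] Under the assumptions of Theorem~\ref{thm:t}, $E(u(t))\to m$ as
$t\to+\infty$.
\item[(ii)] If $w$ is a nontrivial nonnegative solution of \eqref{eq:elliptic},
then $E(w)=m$, and every minimizer of $E$ on $\K_0^+$ is a multiple of $w$.
\end{itemize}
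\end{prop}

\begin{proof}
(i) By \eqref{eq:inherit}, each $u(s)$ satisfies (H). By uniqueness,
$u(s+\cdot)$ is the solution with this initial value, so \eqref{eq:inherit}
applied to it shows that $E(u(t))$ is nonincreasing. Hence \eqref{eq:key} gives
$$
m\leq E(u(T))\leq E(z)+\frac C{T-1}\qquad\forall z\in\D .
$$
We let $T\to+\infty$ and use the density of $\D$.

(ii) The function $u(t)\equiv w$ solves \eqref{eq:limit}. So $w$ is locally
bounded away from zero by Lemma~\ref{lemma:positive}, and letting $T\to+\infty$
in \eqref{eq:key} we get
$$
E(w)+\Big\|\nabla z-\frac zw\nabla w\Big\|_2^2\leq E(z)\qquad\forall z\in\D .
$$
By density and Fatou's lemma, this holds for all $z\in\K_0^+$. Thus $E(w)=m$. If
also $E(z)=m$, then $z/w\in W^{1,1}_{\rm loc}(\Omega)$ has zero gradient, and it
is constant because $\Omega$ is connected.
\end{proof}

\subsection{Proof of Theorem \ref{thm:t}}

Let $\vphi_1>0$ be the first Dirichlet eigenfunction of $\Omega$, normalized by
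$\|\vphi_1\|_\infty=1$. Then $\vphi_1\in\K_0^+$ and
\begin{equation}\label{eq:phi}
B(\vphi_1,v)=(\lambda_1(\Omega)-a)(\vphi_1,v)\qquad\forall v\in H^1_0(\Omega).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:t}]
1. Let $a<\lambda_1(\Omega_0)$. We claim that $u(t)$ is bounded in $L^2(\Omega)$.
Otherwise $\|u(t_n)\|_2\to+\infty$ for some $t_n$, and $E(u(t_n))\leq E(u_0)$
shows that $z_n:=u(t_n)/\|u(t_n)\|_2$ satisfies $\|\nabla z_n\|_2^2\leq a+o(1)$.
A subsequence converges weakly in $H^1_0(\Omega)$ and strongly in $L^2(\Omega)$
to some $z$ with $\|z\|_2=1$ and $\|\nabla z\|_2^2\leq a$. Since
$0\leq z_n\leq1/\|u(t_n)\|_2$ in $\Omega\setminus\Omega_0$, the function $z$
vanishes there. This contradicts $a<\lambda_1(\Omega_0)$.

As $E(u(t))\leq E(u_0)$, $u(t)$ is then bounded in $H^1_0(\Omega)$. Every sequence
$t_n\to+\infty$ has a subsequence with $u(t_n)\to w\in\K_0^+$, weakly in
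$H^1_0(\Omega)$ and strongly in $L^2(\Omega)$. By
Proposition~\ref{prop:energy}(i), $m\leq E(w)\leq\lim E(u(t_n))=m$. Hence $w$ is a
minimizer and $\|\nabla u(t_n)\|_2\to\|\nabla w\|_2$, so the convergence is strong
in $H^1_0(\Omega)$. If $a<\lambda_1(\Omega)$, the only minimizer is $0$, and (ii)
follows.

2. Let $\lambda_1(\Omega)<a<\lambda_1(\Omega_0)$, and let $w$ be a minimizer given
by Step 1. Since $m\leq E(\vphi_1)<0$, we have $w\not\equiv0$. For $v\in\K_0$ and
$0<\ep<1$, the function $w_\ep:=w+\ep(v-w)$ satisfies $w_\ep^+\in\K_0^+$ and
$0\leq w_\ep^-\leq\ep|v|$. Therefore
$$
E(w)+2\ep B(w,v-w)+\ep^2E(v-w)=E(w_\ep^+)+E(w_\ep^-)\geq E(w)-a\ep^2\|v\|_2^2,
$$
and letting $\ep\to0$ we see that $w$ solves \eqref{eq:elliptic}.

By Proposition~\ref{prop:energy}(ii), every minimizer has the form $cw$ with
$c\geq0$, and $c^2m=E(cw)=m<0$ forces $c=1$. So the minimizer is unique, and
$u(t)\to w$ by Step 1. By the same proposition, every nontrivial nonnegative
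solution of \eqref{eq:elliptic} is a minimizer, and so equals $w$. Finally, if
$\|w\|_{L^\infty(\Omega\setminus\Omega_0)}<1$, then $cw\in\K_0^+$ for some $c>1$,
and $E(cw)=c^2m<m$, which is absurd. This proves (i).

3. Let $a\geq\lambda_1(\Omega_0)$. By Rellich's theorem, the infimum defining
$\lambda_1(\Omega_0)$ is attained at some $\phi$. Replacing $\phi$ by $|\phi|$, we
may assume $\phi\geq0$, and we have $E(\phi)\leq0$. If $a=\lambda_1(\Omega)$, then
$\phi$ is a positive multiple of $\vphi_1$ which vanishes where $b>0$, so
$b\equiv0$ and we are in the excluded case. Thus $a>\lambda_1(\Omega)$. For $s>0$
we have $\vphi_1+s\phi\in\K_0^+$ and, by \eqref{eq:phi},
$$
E(\vphi_1+s\phi)\leq E(\vphi_1)-2s\,(a-\lambda_1(\Omega))(\vphi_1,\phi)\to-\infty
\qquad\text{as }s\to+\infty .
$$
Hence $m=-\infty$, and Proposition~\ref{prop:energy}(i) gives
$a\|u(t)\|_2^2\geq-E(u(t))\to+\infty$. This proves (iii).
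\end{proof}

\begin{rem}\label{rem:example}
The steady state can exceed $1$ in $\Omega_0$. Take $\Omega=(-\pi,\pi)$,
$\Omega_0=(-\pi/3,\pi/3)$, $b=\chi_{\Omega\setminus\Omega_0}$ and $a=1$, so that
$\lambda_1(\Omega)=1/4<a<9/4=\lambda_1(\Omega_0)$. Let
$$
w(x)=\begin{cases}
2\cos x&\text{if }|x|\leq\pi/3,\\
1&\text{if }\pi/3\leq|x|\leq\pi/2,\\
\sin|x|&\text{if }\pi/2\leq|x|\leq\pi .
\end{cases}
$$
Then $w\in\K_0^+$, and $\mu:=w''+w$ is a nonnegative measure carried by
$\{\pi/3\leq|x|\leq\pi/2\}$. Hence $B(w,v-w)=\int(1-v)\,d\mu\geq0$ for all
$v\in\K_0$. So $w$ solves \eqref{eq:elliptic}, and $\|w\|_\infty=2$.
\end{rem}

\begin{rem}
When $a=\lambda_1(\Omega)<\lambda_1(\Omega_0)$, the minimizers are multiples of
$\vphi_1$, and Step 1 gives convergence to one of them along subsequences, as in
the final remark of \cite{RT}. Taking $v=u(t)-\vphi_1$ in \eqref{eq:limit} and
using \eqref{eq:phi}, we see that $(u(t),\vphi_1)$ is nonincreasing. Hence the
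whole trajectory converges in $H^1_0(\Omega)$ to a single multiple of $\vphi_1$.
\end{rem}

\end{document}
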